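# Linear Coding with Noisy Feedback: The Optimal Signal-to-Noise Ratio up to a Bounded Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random variable is sent over $N$ uses of a Gaussian channel, and the receiver may answer over a second, noisy Gaussian channel. Both terminals apply arbitrary causal linear maps. Elias asked in 1967 for the largest output signal-to-noise ratio (SNR) when the SNR of every use is prescribed. He solved the case $N=2$ and bounded the general case by the sum of all the SNRs. It is shown that, with SNR $P$ per forward use and $Q$ per feedback use, the optimum equals $N(P+Q)-\gamma\log N+O(1)$, where $\gamma$ is an explicit function of $Q/P$. When only the total energies are constrained and their ratio $r$ is large, the smallest gap to the bound is shown to be $(\gamma_\infty+o(1))\log r$, with $\gamma_\infty\approx10.3$. The two-use scheme has a gap of order $r^2$. Both converses follow from an inequality for triangular matrices whose square is the identity.

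## I. Introduction

With noiseless feedback, a simple linear scheme conveys a random variable over $N$ uses of a Gaussian channel with output SNR $(1+P)^N-1$ [1], [3]. Any noise in the return link destroys this exponential growth. If the $N-1$ feedback uses have SNR $Q$, every linear scheme obeys the Elias–Butman bound [1], [2]
$$\mathrm{SNR}\le NP+(N-1)Q. \tag{1}$$
The true optimum has remained unknown. The two terminals are connected in a loop, so their filters multiply each other in both the objective and the power constraints, and the design problem is not convex.

This paper determines the optimum up to a bounded term. The main result is that
$$\mathrm{SNR}_N=N(P+Q)-\gamma(\phi)\log N+O(1),\qquad \phi=2\arctan\sqrt{Q/P}, \tag{2}$$
where
$$\gamma(\phi)=\frac1{2\pi}\int_0^{\pi/2}\frac{\sqrt{1+q^2\sin^2\psi}-1}{\sin^2\psi}\,d\psi,\qquad \frac1\pi\int_0^{\pi/2}\frac{\operatorname{arsinh}(q\sin\psi)}{\sin\psi}\,d\psi=\phi . \tag{3}$$
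The second equation defines $q$. Half of the logarithmic loss is paid at each end of the block.

The same methods apply when only the total energies $\mathcal P$ and $\mathcal Q$ of the two links are constrained. If $r=\mathcal Q/\mathcal P$ is large, as it is when the return link is the stronger one, the gap to the bound is $\gamma(\pi)\log r+O(\log\log r)$.

All results concern linear schemes. The bounded term in (2), and hence the exact optimum at a fixed $N\ge3$, is not determined.

Earlier work and two other readings of (2) are discussed next. Sections II and III fix the notation and the model, and Section IV contains the results. Section V explains how to compute the schemes, and Section VI lists what remains open. A determinant estimate is proved in the appendix.

### A. Previous Research

Elias [1] posed the problem for networks of Gaussian channels with a prescribed SNR on each branch. For two forward uses with SNRs $S_1,S_3$ and one feedback use with SNR $S_2$, he found the optimum
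$$S_1+S_3+\frac{S_1S_2S_3}{(1+S_1)(1+S_3)+S_2}. \tag{4}$$
Butman [2] gave a matrix formulation with total energy constraints.

Most later work assumes passive feedback, in which the receiver returns each output unprocessed [4], [5]. Under a total energy constraint, that case has been solved [6]. Passive schemes do not reach (1) even to first order [4]. Nonlinear schemes are studied in [7], [8].

The closest work is that of Nam, Jang, Tripathi and Love [6], who treat active feedback under total energy constraints. They compute stationary points of the design problem and prove that the gap to the Elias–Butman bound stays bounded as $N\to\infty$. Their proof starts from a scheme with a single feedback transmission, which they credit to Tung et al. Such a scheme is excluded when every use is constrained. Under total constraints, (4) with $S_1=S_3$ leaves a gap tending to $4r(1+r)$ at large energies. I know of no earlier converse for active feedback that improves on (1) for long blocks.

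Several tools are borrowed. The link between triangular factorization and the Toda flow is due to Symes [9]; see [10] for infinite dimensions and [11] for Volterra operators. The technique of prescribing singular values on the frequency axis and then recovering causal filters is used in [12] for an encoder and a decoder without feedback.

### B. Alternative Interpretations

*1) Sending One Bit:* For an equiprobable source $\theta=\pm1$, the error probability of a linear scheme is the Gaussian tail at $\sqrt{\mathrm{SNR}}$. By (2), its least value is of order $N^{(\gamma-1)/2}e^{-N(P+Q)/2}$. The coefficient $\gamma$ therefore fixes the polynomial prefactor.

*2) The Cost of a Causal Rotation:* Every scheme defines a lower triangular matrix that changes the sign of the feedback components of the signal vector. This is a rotation of the vector by about $\phi$. An orthogonal matrix could do it at no cost in noise, but a triangular one cannot, and $\gamma$ measures the least cost.

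## II. Notation

Logarithms are natural. The Euclidean and $L^2$ norms are written $\|\cdot\|$, and the Frobenius and Hilbert–Schmidt norms $\|\cdot\|_F$. The letter $C$ denotes constants that may change between occurrences.

A *signature* is a diagonal matrix $\Sigma$ with diagonal entries $\pm1$. A *causal involution* with signature $\Sigma$ is a real lower triangular matrix $J$ with diagonal $\Sigma$ and $J^2=I$. Put
$$\rho_i(J)=\tfrac14\sum_{j<i}J_{ij}^2,\qquad \rho(J)=\sum_i\rho_i(J)=\tfrac14\|J-\Sigma\|_F^2 .$$

Let $\Psi(h)=\frac12\sinh^2h$ and $\Psi^*(t)=\max_h\{th-\Psi(h)\}$. The maximum is attained at $h(t)=\frac12\operatorname{arsinh}2t$, which is the derivative of $\Psi^*$. Let $\mu$ be the law of $2u\sin\psi$, where $u$ and $\psi$ are independent and uniform on $(0,1)$ and $(0,\pi/2)$. Since
$$\frac{h(t)}t=\int_0^1\frac{du}{\sqrt{1+4t^2u^2}},\qquad \frac1{\sqrt{1+x}}=\frac2\pi\int_0^{\pi/2}\frac{d\psi}{1+x\sin^2\psi},$$
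it follows that
$$h(t)=\int\frac{t\,d\mu(a)}{1+a^2t^2},\qquad \Psi^*(t)=\int\frac{\log(1+a^2t^2)}{2a^2}\,d\mu(a). \tag{5}$$

For $\nu\ge0$, write $t_\xi=\nu/\sqrt{1/4+\xi^2}$ and $\beta_a=\sqrt{1/4+a^2\nu^2}$, and define
$$b(\nu)=\frac1\pi\int_{\mathbb R}\Psi^*(t_\xi)\,d\xi=\int\frac{2\beta_a-1}{2a^2}\,d\mu(a),\qquad b'(\nu)=\nu\int\frac{d\mu(a)}{\beta_a}. \tag{6}$$
The derivative increases strictly from $0$ to $\infty$. For $\phi\in[0,\pi]$, let $\nu=\nu(\phi)$ solve $b'(\nu)=\phi$, and put
$$c(\phi)=\nu\phi-b(\nu)=\frac1\pi\int_{\mathbb R}\Psi(h(t_\xi))\,d\xi . \tag{7}$$
Then $c\ge0$ and $c'=\nu$, so $c$ is Lipschitz on $[0,\pi]$. The substitution $\xi=\frac12\cot\psi$, with $q=4\nu$, shows that $\gamma=2c$. Finally, $\gamma_\infty=\gamma(\pi)$.

## III. Problem Formulation

The source $\theta$ has zero mean and unit variance. The channel uses are numbered $1,\dots,2N-1$ in order of time. Odd uses are forward and even uses are feedback. Use $i$ has input $x_i$ and output $y_i=x_i+z_i$, where the $z_i$ are standard Gaussian and independent of each other and of $\theta$.

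A forward input is a linear function of $\theta$ and of earlier feedback outputs. A feedback input is a linear function of earlier forward outputs. Let $\Sigma_{ii}=1$ for forward uses and $\Sigma_{ii}=-1$ for feedback uses. A *scheme* is then a pair $(A,g)$, with $A$ strictly lower triangular, such that
$$x=g\theta+Ay,\qquad \Sigma A\Sigma=-A,\qquad \Sigma g=g. \tag{8}$$
The output SNR is the largest ratio of signal power to noise power among linear combinations of the forward outputs. The least mean-square error of a linear estimate of $\theta$ is $1/(1+\mathrm{SNR})$.

Two kinds of constraint are considered.

- **Constraints on each use** [1]: $\mathrm E x_i^2\le S_i$, where $S_i=P>0$ for odd $i$ and $S_i=Q>0$ for even $i$. The supremum of the output SNR is denoted $\mathrm{SNR}_N$.
- **Total constraints** [2], [6]: $\sum_{i\text{ odd}}\mathrm Ex_i^2\le\mathcal P$ and $\sum_{i\text{ even}}\mathrm Ex_i^2\le\mathcal Q$.

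Model (8) makes sense for any signature. This allows some uses to be left idle.

## IV. Optimal Linear Feedback Schemes

The two filters are first merged into one closed-loop matrix. A lower bound on the norm of this matrix is proved next, followed by a construction that meets it. The theorems for the two kinds of constraint are then derived.

### A. Closed-Loop Representation

**Lemma 1.** *Let $T=(I-A)^{-1}$, $J=T\Sigma T^{-1}$ and $s=Tg$. The map $(A,g)\mapsto(J,s)$ is a bijection from the schemes onto the pairs consisting of a causal involution $J$ with signature $\Sigma$ and a vector $s$ with $Js=s$. Moreover,*
$$\mathrm Ex_i^2=s_i^2+\rho_i(J),\qquad \mathrm{SNR}=\max_{J^{\mathsf T}d=d,\ d\neq0}\frac{(d^{\mathsf T}s)^2}{\|d\|^2}. \tag{9}$$

*Proof.* Since $\Sigma(I-A)=(I+A)\Sigma$, we have $J=(2T-I)\Sigma$. The condition $Js=s$ is equivalent to $\Sigma g=g$.

Conversely, let $J$ be a causal involution. Then $T=(I+J\Sigma)/2$ is unit lower triangular and $JT=T\Sigma$. Hence $T\Sigma T^{-1}=(2T-I)\Sigma$, which says that $A=I-T^{-1}$ satisfies $\Sigma A\Sigma=-A$.

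The inputs are $x=s\theta+(T-I)z$, and $T-I=\frac12(J-\Sigma)\Sigma$. This gives the first formula.

The outputs are $y=s\theta+Tz$, and the receiver forms $v^{\mathsf T}y$ with $\Sigma v=v$. Put $d=(v+J^{\mathsf T}v)/2$. Then $v^{\mathsf T}s=d^{\mathsf T}s$ and $T^{\mathsf T}v=\Sigma d$. The map $v\mapsto d$ is thus injective. By counting dimensions, it is onto $\ker(J^{\mathsf T}-I)$. ∎

From now on, $d$ is the orthogonal projection of $s$ on $\ker(J^{\mathsf T}-I)$, so that
$$\mathrm{SNR}=\|d\|^2=\sum_i\mathrm Ex_i^2-\rho(J)-\|s-d\|^2. \tag{10}$$
Dropping the last two terms gives (1).

### B. The Cost of a Causal Rotation

**Lemma 2.** *Let $J$ be an $n\times n$ causal involution with signature $\Sigma$. Suppose that $Jf=f\ne0$ and $\kappa>0$. Define $E_i=\kappa+\sum_{j\le i}f_j^2$,*
$$L=\log\frac{E_n}{\kappa},\qquad L_b=\sum_{i:\,\Sigma_{ii}=-1}\log\frac{E_i}{E_{i-1}},$$
*and define $\phi\in[0,\pi]$ by $\sin^2(\phi/2)=L_b/L$. Then*
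$$\rho(J)\ge L\,c(\phi)-C_0,$$
*where $C_0$ is an absolute constant.*

*Proof.* Assume $\phi>0$, since the claim is trivial otherwise. Let $\nu=\nu(\phi)$ and $b=b(\nu)$. The matrix $\Sigma J$ is joined to the identity by a path of triangular operators, and the speed at which this path can turn $f$ is bounded.

**Step 1: The path.** Identify $\mathbb R^n$ with the step functions in $L^2(0,n)$. Extend $M=\Sigma J$ by the identity on their orthogonal complement. Let $\mathcal V$ be the algebra of Hilbert–Schmidt operators with kernels supported in $t'<t$. Then $M$ belongs to the group $I+\mathcal V$, and $Mf=\Sigma f$.

Let $H=\frac12\log M^{\mathsf T}M$, which has finite rank. The inverse of $J^{\mathsf T}J$ is $JJ^{\mathsf T}$, so the spectrum of $H$ is symmetric about zero. Therefore
$$4\rho(J)=\|J\|_F^2-n=\operatorname{tr}(\cosh 2H-I)=4\operatorname{tr}\Psi(H).$$

For a self-adjoint Hilbert–Schmidt operator $K$, let $K_+\in\mathcal V$ be given by $K=K_++K_+^{\mathsf T}$. Consider the equation
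$$\dot U=(K_+-K_+^{\mathsf T})U,\qquad K=UHU^{\mathsf T},\qquad U_0=I.$$
The right side is locally Lipschitz in the Hilbert–Schmidt norm and the generator is skew. Thus $U_\tau$ is orthogonal, $\|K\|_F$ is constant, and the solution exists for $0\le\tau\le1$. Along it,
$$\operatorname{tr}\Psi(K)=\rho(J).$$

The operator $M_\tau=U_\tau e^{\tau H}$ satisfies $\dot M_\tau=2K_+M_\tau$, so it lies in $I+\mathcal V$. Also $M_1^{\mathsf T}M_1=M^{\mathsf T}M$, so $M_1M^{-1}$ is an orthogonal element of $I+\mathcal V$. Its inverse is then both lower and upper triangular, which forces $M_1=M$.

**Step 2: A normalized curve.** Put
$$f_\tau=M_\tau f,\qquad E_\tau(t)=\kappa+\int_0^tf_\tau^2,\qquad u_\tau=f_\tau/\sqrt{E_\tau},\qquad D_\tau=\big\|\dot f_\tau/\sqrt{E_\tau}\big\| .$$
Then $\|u_\tau\|^2=L_\tau:=\log(E_\tau(n)/\kappa)>0$. Since $f_1=\Sigma f$, we have $u_1=\Sigma u_0$ and $\langle u_0,u_1\rangle=L-2L_b=L\cos\phi$. The speed $\alpha_\tau$ of the unit vector $u_\tau/\|u_\tau\|$ therefore satisfies $\int_0^1\alpha_\tau\,d\tau\ge\phi$.

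Drop the index $\tau$, let primes denote derivatives in $t$, and set $\eta=\dot E/(2E)$. Then $\dot u=\dot f/\sqrt E-\eta u$ and $f\dot f/E=u^2\eta+\eta'$. Since $\eta(0)=0$,
$$\|\dot u\|^2=D^2-\int_0^nu^2\eta^2-\eta(n)^2 .$$
As $\eta(n)=\dot L_\tau/2$ and $\|\dot u\|^2\ge L_\tau\alpha^2$, this gives
$$D^2\ge L_\tau\alpha^2+\dot L_\tau^2/4. \tag{11}$$

**Step 3: The speed limit.** Choose $\omega\in L^2$ with $\|\omega\|=\nu\sqrt{L_\tau}$ and $\langle\omega,\dot f/\sqrt E\rangle=\nu\sqrt{L_\tau}\,D$. Let $w=\omega/\sqrt E$, and let $X$ be the operator with kernel $w(\max(t,t'))\,f_\tau(\min(t,t'))$. Then
$$\operatorname{tr}KX=\langle w,2K_+f_\tau\rangle=\nu\sqrt{L_\tau}\,D .$$
Expand this trace in eigenbases of $K$ and $X$, and apply $ht\le\Psi(h)+\Psi^*(t)$ to each pair of eigenvalues. The result is $\operatorname{tr}KX\le\operatorname{tr}\Psi(K)+\operatorname{tr}\Psi^*(X)$. By Lemma 4 (in the appendix), the last term is at most $L_\tau b$. Hence
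$$\rho(J)\ge\nu\sqrt{L_\tau}\,D-L_\tau b. \tag{12}$$

**Step 4: Integration.** Let $B=4\pi$ and $\Lambda_\tau=\max(L_\tau-B^2,0)$. Where $L_\tau>B^2$, (11) and the Cauchy–Schwarz inequality give
$$\sqrt{L_\tau}\,D\ge L_\tau\alpha\sqrt{1-B^2/L_\tau}+\tfrac B2|\dot L_\tau|\ge\Lambda\alpha+2\pi|\dot\Lambda| .$$
The inequality between the outer members also holds almost everywhere on the remaining set, where its right side vanishes.

Put $\delta=\int_0^1|\dot\Lambda|\,d\tau$, so that $|\Lambda_\tau-\Lambda_0|\le\delta$. Integration of (12) yields
$$\rho(J)\ge\nu\phi(\Lambda_0-\delta)+2\pi\nu\delta-(\Lambda_0+\delta+B^2)b .$$
The coefficient of $\delta$ is nonnegative because $b\le\nu\phi\le\pi\nu$. Thus
$$\rho(J)\ge\Lambda_0c(\phi)-B^2b\ge Lc(\phi)-B^2\nu\phi,$$
and one may take $C_0=16\pi^3\nu(\pi)$. ∎

### C. A Matching Construction

Consider $n=4m$ uses, ordered as $m$ pairs (forward, feedback) followed by $m$ pairs (feedback, forward). Let $\ell_i=\min(i,n+1-i)$. Given $\phi$, let $s_i^\circ$ equal $\cos(\phi/2)$ on forward uses and $\sin(\phi/2)$ on feedback uses.

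**Lemma 3.** *Let $\phi\in(0,\pi]$. For all large $m$, there are a causal involution $J$ with this signature and a vector $s$ such that*
$$Js=J^{\mathsf T}s=s,\qquad\|s-s^\circ\|\le C,\qquad\rho(J)=\gamma(\phi)\log m+O(1).$$
*Moreover, row $i$ and column $i$ of $J-\Sigma$ have squared norms at most $C/\ell_i$. The constants depend only on $\phi$.*

*Proof.* A $2\times2$ transfer matrix is constructed first. It is then sampled on a logarithmic time scale and joined to its mirror image.

**Step 1: The transfer matrix.** Let $\nu=\nu(\phi)$ and $\sigma=\operatorname{diag}(1,-1)$. Define
$$\chi(p)=\nu\int\frac{d\mu(a)}{\beta_a(p+\beta_a)},\qquad Z(p)=\chi(p)\begin{bmatrix}0&\frac12+p\\ \frac12-p&0\end{bmatrix},\qquad O=\begin{bmatrix}\cos\frac\phi2&\sin\frac\phi2\\ \sin\frac\phi2&-\cos\frac\phi2\end{bmatrix},$$
$$\mathcal J(p)=O\sigma e^{Z(p)}O. \tag{13}$$
This function is holomorphic on the Riemann sphere outside $[-\beta_2,-\frac12]$. It has three further properties:

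1. $\mathcal J^2=I$, because $\sigma Z=-Z\sigma$.
2. $\mathcal J(\infty)=\sigma$. Indeed, $p\chi(p)\to\phi$ by (6), and hence $\sigma e^{Z(\infty)}=O\sigma O$.
3. $\mathcal J(\frac12)v=v$ for $v=(\cos\frac\phi2,\sin\frac\phi2)^{\mathsf T}$, because the first column of $Z(\frac12)$ is zero.

At $p=i\xi$, the matrix $Z$ is $\chi$ times a Hermitian matrix with eigenvalues $\pm\sqrt{1/4+\xi^2}$. By (5),
$$\sqrt{1/4+\xi^2}\,\operatorname{Re}\chi(i\xi)=h(t_\xi).$$
The singular values of $\mathcal J(i\xi)$ are therefore $e^{\pm h(t_\xi)}$.

Let $\Delta=\mathcal J-\sigma$. Property 1 gives $2\operatorname{tr}\sigma\Delta=-\operatorname{tr}\Delta^2$, so
$$\|\Delta(i\xi)\|_F^2=8\Psi(h(t_\xi))+\operatorname{Re}\operatorname{tr}\Delta(i\xi)^2 .$$
The function $\operatorname{tr}\Delta^2$ is holomorphic for $\operatorname{Re}p\ge0$ and is $O(|p|^{-2})$. Its integral over the imaginary axis vanishes, and (7) gives
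$$\frac1{2\pi}\int_{\mathbb R}\|\Delta(i\xi)\|_F^2\,d\xi=4c(\phi). \tag{14}$$

**Step 2: Sampling.** Let $R$ be the $m\times m$ matrix with $R_{ij}=1/j$ for $j<i$ and zeros elsewhere. Expand $\mathcal J(p)=\sum_k\mathcal J_k\,(p-\frac12)^{-k}$ at infinity, and put
$$J_1=\sum_kR^k\otimes\mathcal J_k .$$
The sum is finite and real. By properties 1 and 2, $J_1$ is a causal involution with diagonal blocks $\sigma$.

Cauchy's formula gives
$$\Delta(p)=\oint\frac{F(\alpha)\,d\alpha}{p-\frac12+\alpha}$$
for $\operatorname{Re}p\ge0$ and for large $|p|$. Here $F$ is bounded, and the contour surrounds $[1,\beta_2+\frac12]$ and lies in $\operatorname{Re}\alpha\ge\frac34$.

The substitution of $R$ turns $1/(p-\frac12+\alpha)$ into $R(I+\alpha R)^{-1}$. This matrix maps a vector $e$ to the solution of $u_{i+1}=(1-\alpha/i)u_i+e_i/i$ with $u_1=0$. Uniformly on the contour, its entry $(i,j)$ for $j<i$ and its $i$th row sum are therefore
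$$\frac1j\prod_{l=j+1}^{i-1}\Big(1-\frac\alpha l\Big)=\frac1i\Big(\frac ji\Big)^{\alpha-1}\big(1+O(1/j)\big),\qquad \frac1\alpha\Big(1-\prod_{l=1}^{i-1}\Big(1-\frac\alpha l\Big)\Big)=\frac1\alpha+O(i^{-3/4}).$$

Let $k(t)=\oint F(\alpha)t^{\alpha-1}d\alpha$. Then $k=O(t^{-1/4})$ and $k'=O(t^{-5/4})$ on $(0,1]$. The blocks of $J_1$ below the diagonal satisfy
$$\Delta_{ij}=\frac1i\,k\Big(\frac ji\Big)+O(i^{-3/4}j^{-5/4})=O(i^{-3/4}j^{-1/4}),\qquad\sum_{j<i}\Delta_{ij}=\Delta(\tfrac12)+O(i^{-3/4}). \tag{15}$$

Since $\int_0^1k(t)t^{p-1/2}dt=\Delta(p)$, Plancherel's theorem and (14) give $\int_0^1\|k\|_F^2\,dt=4c(\phi)$. Comparing this integral with its Riemann sum,
$$\sum_{j<i}\|\Delta_{ij}\|_F^2=\frac{4c(\phi)}i+O(i^{-3/2}).$$
Thus $\rho(J_1)=c(\phi)\log m+O(1)$. The row and column bounds for $J_1$ follow from (15).

Let $s_1^\circ=(v,\dots,v)$ be the first half of $s^\circ$. By property 3 and (15), block $i$ of $J_1s_1^\circ-s_1^\circ$ is $O(i^{-3/4})$. Hence $s_1=(s_1^\circ+J_1s_1^\circ)/2$ satisfies $J_1s_1=s_1$ and $\|s_1-s_1^\circ\|\le C$.

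**Step 3: Joining the halves.** Obtain $J_2$ and $s_2$ from $J_1^{\mathsf T}$ and $s_1$ by reversing the order of the indices. Then $J_2$ is a causal involution and $J_2^{\mathsf T}s_2=s_2$. Define
$$J=\begin{bmatrix}J_1&0\\W&J_2\end{bmatrix},\qquad s=\begin{bmatrix}s_1\\s_2\end{bmatrix},\qquad W=\frac{s_2s_1^{\mathsf T}-J_2s_2s_1^{\mathsf T}J_1}{\|s_1\|^2}. \tag{16}$$
Multiplication shows that
$$WJ_1+J_2W=0,\qquad Ws_1=s_2-J_2s_2,\qquad W^{\mathsf T}s_2=s_1-J_1^{\mathsf T}s_1 .$$
Hence $J^2=I$ and $Js=J^{\mathsf T}s=s$.

The entries of $s_1$ are bounded, and $\|s_1\|^2\ge m/2$ for large $m$. By (15), entry $j$ of $J_1^{\mathsf T}s_1$ is $O((m/j)^{1/4})$, and $J_2s_2$ is the same vector reversed. So the entry of $W$ at position $(i,j)$ of $J$ is $O(m^{-1/2}(\ell_i\ell_j)^{-1/4})$. It follows that $\|W\|_F=O(1)$ and that the row and column bounds hold for $J$. ∎

### D. Constraints on Each Use

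The main result can now be proved.

**Theorem 1.** *Let $P,Q>0$ and $\phi=2\arctan\sqrt{Q/P}$. There is a constant $C$, depending only on $P$ and $Q$, such that for all $N\ge1$*
$$\big|\,\mathrm{SNR}_N-N(P+Q)+\gamma(\phi)\log N\,\big|\le C .$$

*Proof.* It is enough to consider large $N$.

**Converse.** Take any admissible scheme and put
$$\lambda_i=S_i-s_i^2+(s_i-d_i)^2 .$$
By Lemma 1, $\sum_iS_i-\mathrm{SNR}=\sum_i\lambda_i$ and $\lambda_i\ge\rho_i(J)$. Since $|s_i|\le\sqrt{S_i}$, we also have
$$(|s_i|-\sqrt{S_i})^2\le\lambda_i,\qquad(|d_i|-\sqrt{S_i})^2\le2\lambda_i. \tag{17}$$
It suffices to show that the first $N-1$ uses and the last $N-1$ uses each contribute at least $c(\phi)\log N-C$ to $\sum_i\lambda_i$.

For the first group, let $G$ be the leading block of $J$ and $f$ the corresponding part of $s$. For the last group, let $G$ be the transposed trailing block of $J$ and $f$ the corresponding part of $d$, and reverse the numbering. In both cases, $G$ is a causal involution of size $N-1$ and $Gf=f$.

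Let $m\ge0$ be the largest index in the group such that $\Lambda=\sum_{i\le m}\lambda_i\ge\sqrt m$. If $m\ge N/2$, the claim is immediate. Otherwise $\sum_{i\le j}\lambda_i<\sqrt j$ for all $j>m$. By (17) and the Cauchy–Schwarz inequality,
$$\sum_{i\le j}|f_i^2-S_i|\le Cj^{3/4},\qquad j>m. \tag{18}$$

Partition $G$ and $f$ after index $m$, and merge the first $m$ uses into one:
$$a=2\|f_1\|+1,\qquad G'=\begin{bmatrix}1&0\\G_{21}f_1/a&G_{22}\end{bmatrix},\qquad f'=\begin{bmatrix}a\\f_2\end{bmatrix}.$$
The relations $G_{11}f_1=f_1$ and $G_{21}G_{11}+G_{22}G_{21}=0$ show that $G'$ is a causal involution. Also $G'f'=f'$, and
$$\rho(G')\le\rho(G_{22})+\tfrac1{16}\|G_{21}\|_F^2 .$$

The entries of $G_{22}$ come from rows of $J$ belonging to uses $i>m$. For the first group the same is true of $G_{21}$. For the last group, $G_{21}$ comes from rows belonging to uses $i\le m$. In either case, $\rho(G')\le\Lambda/4+\sum_{i>m}\lambda_i$. Summing over the group gives
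$$\sum_i\lambda_i\ge\rho(G')+\tfrac34\sqrt m. \tag{19}$$

Apply Lemma 2 to $(G',f')$ with $\kappa=m+1$. By (18), $a^2\le C\kappa$. For $m\le t\le N-1$, let $E(t)$ be the piecewise linear interpolation of $\kappa+a^2+\sum_{m<i\le t}f_i^2$. Let $E_b(t)$ be the contribution of the feedback uses to $E(t)$. By (18),
$$E=\tfrac12(P+Q)(t-m)+O(\kappa+t^{3/4}),\qquad E_b=\tfrac12Q(t-m)+O(\kappa+t^{3/4}).$$
Together with $E\ge\kappa$, the first relation gives $t\le CE(t)$. Hence $L=\log(N/\kappa)+O(1)$. With $k=Q/(P+Q)=\sin^2(\phi/2)$, it also follows that
$$|E_b-kE|\le C(\kappa+E^{3/4}).$$
Integration by parts now gives
$$L_b=\int\frac{dE_b}E=k\int\frac{dE}E+\Big[\frac{E_b-kE}E\Big]+\int\frac{E_b-kE}{E^2}\,dE=kL+O(1).$$

Since $0<k<1$, the angle in Lemma 2 differs from $\phi$ by $O(1/L)$. As $c$ is Lipschitz, $\rho(G')\ge c(\phi)\log(N/\kappa)-C$. By (19),
$$\sum_i\lambda_i\ge c(\phi)\log N+\tfrac34\sqrt m-c(\phi)\log(m+1)-C\ge c(\phi)\log N-C .$$

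**Achievability.** Let $m=\lfloor(N-1)/2\rfloor$. Leave use $2m+1$ idle, as well as any uses after $4m+1$. The remaining $n=4m$ uses are ordered as in Lemma 3, and their budgets sum to $N(P+Q)+O(1)$.

Take $J$ and $s$ from that lemma, and multiply $s$ by $\sqrt{P+Q}$. Then $s_i=\sqrt{S_i}+e_i$ with $\|e\|\le C$. The power constraints will be met by adjusting the gain of each use.

Put $B_{ij}=J_{ij}^2/4$ for $j<i$, and define $w_i>0$ recursively by
$$S_iw_i=s_i^2+\sum_{j<i}B_{ij}w_j+\frac1n. \tag{20}$$
Let $D=\operatorname{diag}(w_i^{-1/2})$. By (9), the scheme $(DJD^{-1},Ds)$ is admissible. The vector $D^{-1}s$ is fixed by $(DJD^{-1})^{\mathsf T}$, so
$$\mathrm{SNR}\ge\frac{\|s\|^4}{\sum_is_i^2w_i}\ge\sum_is_i^2(2-w_i).$$

By the row bound, $w_i\le C+(C'/\ell_i)\max_{j<i}w_j$. The number of indices with $C'/\ell_i>\frac12$ is bounded independently of $n$, so the $w_i$ are uniformly bounded. Then (20) gives $w_i=1+O(|e_i|+1/\ell_i)$.

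Substitution of (20) yields
$$\sum_is_i^2(2-w_i)=\sum_i\Big(S_i-\frac{(s_i^2-S_i)^2}{S_i}\Big)-\sum_{j<i}\frac{s_i^2}{S_i}B_{ij}w_j-O(1).$$
The first sum is $N(P+Q)+O(1)$. By the row and column bounds, the second differs from $\rho(J)$ by at most
$$C\sum_i\frac{|e_i|+1/\ell_i}{\ell_i}=O(1).$$
Since $\rho(J)=\gamma(\phi)\log N+O(1)$, the proof is complete. ∎

*Remark 1.* The coefficient $\gamma$ depends on $P$ and $Q$ only through their ratio. It is strictly positive, so the bounded gap obtained in [6] is impossible when every use is constrained.

### E. Total Constraints

Under total constraints, the energy may be concentrated in a few uses. The logarithm of the blocklength is then replaced by that of the energy ratio.

**Theorem 2.** *There is an absolute constant $C$ such that the following statements hold whenever $r=\mathcal Q/\mathcal P\ge C$.*

*(a) If $\mathcal P\ge1$, every scheme of every length satisfies*
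$$\mathrm{SNR}\le\mathcal P+\mathcal Q-\gamma_\infty(\log r-2\log\log r)+C .$$

*(b) If $\mathcal P\ge C\log r$ and $N\ge Cr$, some scheme satisfies*
$$\mathrm{SNR}\ge\mathcal P+\mathcal Q-\gamma_\infty\log r-C .$$

*Proof.* **Converse.** Let $\Gamma=\mathcal P+\mathcal Q-\mathrm{SNR}$. It may be assumed that $\Gamma\le\gamma_\infty\log r$. By (10), $\Gamma\ge\rho(J)+\|s-d\|^2$ and $\|s\|^2\ge\mathcal Q-\Gamma$.

Choose $j$ so that $\sum_{i\le j}s_i^2$ and $\sum_{i\ge j}s_i^2$ are both at least $\|s\|^2/2$. Lemma 2 will be applied to two pairs:

- the leading block of $J$ on the indices $i\le j$, with the corresponding part of $s$;
- the transposed and reversed trailing block on the indices $i\ge j$, with the corresponding part of $d$.

The two blocks share only a diagonal entry, so their values of $\rho$ add up to at most $\rho(J)$.

Since $\mathcal Q\ge r$ is large compared with $\Gamma$, each of the two vectors has squared norm between $\mathcal Q/3$ and $2\mathcal Q$. Its forward part has squared norm at most $2\mathcal P+2\Gamma\le C\mathcal P\log r$. With $\kappa=\mathcal P\log^2r$, it follows that
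$$L=\log r-2\log\log r+O(1),\qquad L-L_b\le C/\log r .$$
The angle in Lemma 2 thus satisfies $\cos^2(\phi/2)\le C/\log^2r$, so $\pi-\phi\le C/\log r$. Each block therefore contributes at least $c(\pi)(\log r-2\log\log r)-C$, which proves (a).

**Achievability.** Use Lemma 3 with $\phi=\pi$. The forward part of $s$ has squared norm at most an absolute constant $C_1\ge1$. The feedback part has squared norm at least $m$ when $m$ is large. Take $m=\lceil2C_1r\rceil$. Then $\rho(J)=\gamma_\infty\log r+O(1)\le\mathcal P/2$.

Scale $s$ so that the feedback uses consume exactly $\mathcal Q$. The forward uses then consume at most $C_1\mathcal Q/m+\rho(J)\le\mathcal P$. Spend the remaining forward energy on sending a multiple of $\theta$ in use $2m+1$, between the two halves.

The resulting scheme still satisfies $J^{\mathsf T}s=s$, so $d=s$. By (10), its SNR is exactly $\mathcal P+\mathcal Q-\rho(J)$. ∎

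*Remark 2.* In the setting of [6], both energies are proportional to $N$. For a fixed large $r$ and all sufficiently large $N$, the optimal gap is then $\gamma_\infty\log r+O(\log\log r)$. The two-use scheme (4) has limiting gap $4r(1+r)$.

## V. Numerical Solution

The scheme in Theorem 1 requires only one scalar equation to be solved. It is obtained as follows.

1. Solve the second equation in (3) for $q$, and put $\nu=q/4$.
2. Expand (13) in powers of $1/(p-\frac12)$ and substitute $R$, giving $J_1$ and $s_1$.
3. Form $J$ and $s$ by (16), and multiply $s$ by $\sqrt{P+Q}$.
4. Compute the gains (20), and replace $(J,s)$ by $(DJD^{-1},Ds)$.
5. Put $T=(I+J\Sigma)/2$, $A=I-T^{-1}$ and $g=T^{-1}s$.

### A. Example

For a weak return link, (3) gives $\gamma\sim2Q/P$. Other values are listed below. They are rounded and are not used in the proofs.

| $Q/P$ | $\phi$ | $q$ | $\gamma$ |
|---|---|---|---|
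| $1$ | $\pi/2$ | $5.04$ | $1.63$ |
| $3$ | $2\pi/3$ | $8.37$ | $3.36$ |
| $\to\infty$ | $\pi$ | $19.4$ | $10.3$ |

For two identical links, the best linear scheme thus falls short of (1) by about $1.63\log N$, up to a bounded term.

## VI. Conclusion

The optimal output SNR in Elias's feedback problem with constant powers has been found up to a bounded term. The Elias–Butman bound is missed by $\gamma\log N$, with $\gamma$ given by (3). Under total constraints, the gap has been found to leading order for a strong return link.

It remains open whether the bounded term in Theorem 1 converges, and whether the term $\log\log r$ in Theorem 2 can be removed. The limiting gap under total constraints at moderate $r$ is also unknown, as is the exact optimum for fixed $N\ge3$.

## Appendix

**Lemma 4.** *Let $f,\omega\in L^2(0,n)$ be real, with $f\neq0$, and let $\kappa>0$. Put $E(t)=\kappa+\int_0^tf^2$, $L=\log(E(n)/\kappa)$ and $w=\omega/\sqrt E$. Define $\nu\ge0$ by $\|\omega\|^2=\nu^2L$. Then the operator $X$ with kernel $w(\max(t,t'))f(\min(t,t'))$ satisfies*
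$$\operatorname{tr}\Psi^*(X)\le L\,b(\nu).$$

*Proof.* By (5) and (6), it is enough to show that, for every $a>0$,
$$\operatorname{tr}\log(I+a^2X^2)\le L\big(\sqrt{1+4a^2\nu^2}-1\big). \tag{21}$$
Both sides are continuous in $(f,\omega)\in L^2\times L^2$, so $f$ and $\omega$ may be assumed continuous.

Let $x_j$ be the eigenvalues of $X$, which are real. By Carleman's theorem [14, Ch. VI], the Fredholm series satisfies
$$\mathcal D(z):=1+\sum_{k\ge1}z^k\int_{t_1<\dots<t_k}\det[X(t_l,t_{l'})]\,dt=e^{z\int X(t,t)\,dt}\prod_j(1+zx_j)e^{-zx_j}.$$
The left side of (21) is therefore $2\log|\mathcal D(ia)|$.

Write $f_l=f(t_l)$ and $w_l=w(t_l)$. The determinant of a single-pair matrix [13, Ch. II] is
$$\det[X(t_l,t_{l'})]=f_1w_k\prod_{l=1}^{k-1}(w_lf_{l+1}-w_{l+1}f_l).$$
Thus the Fredholm series is the Picard series of $Y_1(n)$ for the system
$$Y_1'=z(wfY_1-w^2Y_2),\qquad Y_2'=z(f^2Y_1-wfY_2),\qquad Y(0)=(1,0).$$

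For $z=ia$, the diagonal coefficients can be removed by multiplying $Y_1$ and $Y_2$ by unimodular factors. Comparison of Picard series then gives $|Y_1|\le U_1$, where
$$U_1'=aw^2U_2,\qquad U_2'=af^2U_1,\qquad U(0)=(1,0).$$
The function $\zeta=U_2/(aEU_1)\ge0$ satisfies
$$(\log U_1)'=a^2\omega^2\zeta,\qquad\zeta'=\frac{f^2}E(1-\zeta)-a^2\omega^2\zeta^2,\qquad\zeta(0)=0 .$$

For $0<\epsilon\le1$, let $\Phi(\zeta)=\int_0^\zeta(u-\epsilon)_+u^{-2}\,du\ge0$. Then
$$\big(\log U_1+\Phi(\zeta)\big)'=a^2\omega^2\min(\zeta,\epsilon)+\frac{f^2}E\,\frac{(1-\zeta)(\zeta-\epsilon)_+}{\zeta^2}\le\epsilon a^2\omega^2+\frac{f^2}E\,\frac{(1-\epsilon)^2}{4\epsilon}.$$
Since $\int_0^nf^2/E=L$, integration gives
$$\log U_1(n)\le L\Big(\epsilon a^2\nu^2+\frac{(1-\epsilon)^2}{4\epsilon}\Big).$$
The choice $\epsilon=(1+4a^2\nu^2)^{-1/2}$ proves (21). ∎
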